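\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\LARGE Regular weights and Painlev\'e equations\\[0.2cm] in arbitrary dimension}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

Chiba showed that in dimensions $2$ and $4$ every regular weight is the weight of a polynomial Hamiltonian system with the Painlev\'e property, and he left dimension $6$ open. We classify regular weights in all dimensions. For Hamiltonians with an isolated singularity, we solve the realization problem in dimensions $6$ and $8$: exactly eight of the nine weights and twelve of the thirteen weights, respectively, belong to Painlev\'e equations. In every even dimension at least $6$ there is a regular weight all of whose systems have movable branching. On the other hand, a family of weights indexed by products of Gaussian binomial coefficients is realized in arbitrary dimension. Finally, the decomposition of the zero level surface into stable manifolds, observed by Chiba in $4$-dimensional examples, is proved for algebraically completely integrable systems of any dimension whose zero level has the expected dimension.

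\medskip
\noindent\textbf{Keywords}: Painlev\'e property; regular weight; string equation; Kovalevskaya exponent; lowest balance

\section{Introduction}

Let $H(q,p,z)$ be a polynomial in $q,p\in\C^n$ and $z\in\C$. We say that the system
\begin{equation}\label{ham}
\frac{dq_i}{dz}=\frac{\partial H}{\partial p_i},\qquad
\frac{dp_i}{dz}=-\frac{\partial H}{\partial q_i},\qquad i=1,\dots,n,
\end{equation}
has the Painlev\'e property if all its solutions extend meromorphically to $\C$. The basic examples are the Painlev\'e equations $\mathrm{P_I}$, $\mathrm{P_{II}}$ and $\mathrm{P_{IV}}$. Up to lower terms, their Hamiltonians are quasihomogeneous with $\deg(q,p;H)=(2,3;6)$, $(1,2;4)$ and $(1,1;3)$.

Adapting a notion of Saito \cite{Sai2}, Chiba \cite{Chi1} calls a tuple $(a_1,\dots,a_n,b_1,\dots,b_n;h)$ of positive integers a \emph{regular weight} if it satisfies the following conditions.

\head{(W1)} The smallest of the $a_i,b_i$ is $1$ or $2$.\\
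\textbf{(W2)} $a_i+b_i=h-1$ for all $i$.\\
\textbf{(W3)} $\displaystyle\chi(T)=\prod_{i=1}^n\frac{(T^{h-a_i}-1)(T^{h-b_i}-1)}{(T^{a_i}-1)(T^{b_i}-1)}$ is a polynomial.

\medskip
He listed the regular weights for $n\le3$ and showed that, for $n\le2$, each of them belongs to a Painlev\'e equation. For $n=3$ he posed the problem of finding the corresponding equations \cite[Sec.~2.3]{Chi1}.

Let us state the problem precisely. Throughout the paper we put
\[
s=h-1,
\]
and we list the $a_i,b_i$ in increasing order. We say that $H$ has the weight $(a,b;h)$ if $H=H^P+H^N$, where $H^P$ is quasihomogeneous of degree $h$ for $\deg(q,p,z)=(a,b,h-2)$ and $H^N$ has lower degree. Put $H^A(q,p)=H^P(q,p,0)$. The weight is called \emph{realizable} if some such $H$ has the following properties.

\head{(S)} The origin is the only critical point of $H^A$.\\
\textbf{(P)} The system (\ref{ham}) has the Painlev\'e property.\\
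\textbf{(N)} For $z\ne0$, all critical points of $H^P(\cdot,\cdot,z)$ are nondegenerate.

\medskip
Condition (S) is the isolated singularity condition of \cite{Chi1}, from which (W3) arises. Without it the problem is trivial, because a Hamiltonian independent of $p$ has only polynomial solutions. Condition (N) guarantees that the equation is truly nonautonomous. Indeed, $H^P$ then has one critical point for $z=0$ and $\chi(1)\geq2$ critical points for $z\neq0$, so no weight preserving polynomial change of variables removes $z$.

\head{Theorem 1.1.}
\begin{itemize}
\item[(i)] Of the nine regular weights with $n=3$, exactly one is not realizable, namely $(1,2,3,3,4,5;7)$.
\item[(ii)] There are thirteen regular weights with $n=4$. Exactly one is not realizable, namely $(1,2,3,4,4,5,6,7;9)$.
\item[(iii)] For every $n\geq3$, no Hamiltonian of the regular weight $(1,\dots,n,n,\dots,2n-1;2n+1)$ satisfies both (S) and (P). Thus all regular weights in dimension $2n$ are realizable if and only if $n\le2$.
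\item[(iv)] In every dimension, all regular weights with $h\le6$ or $h=8$ are realizable. So is every regular weight such that
\[
\chi(T)=\binom{s}{1}_T^{-1}\prod_{i=1}^l\binom{s}{N_i}_T,\qquad 0<N_i<s,\quad\gcd(N_1+\dots+N_l,s)=1,
\]
where $\binom{s}{N}_T$ denotes the Gaussian binomial coefficient.
\end{itemize}

In Section 2, the regular weights are classified for all $n$.

In Section 3, the positive statements of Theorem 1.1 are proved. The equations we use are the string equations \cite{Dou,GGPZ} and their modifications by factorization \cite{KW}. Similarity reductions of this kind are well known \cite{NY}, and their Painlev\'e property was studied by Beals and Sattinger \cite{BS}. Hamiltonian forms are available for several subfamilies, such as the first and second Painlev\'e hierarchies \cite{Tak,MAL} and the $(3,4)$ string equation \cite{Hay}. In particular, the eight realizable weights in (i) are weights of known equations or of their direct products. What we add is a proof, uniform in $s$ and the $N_i$, that there is a polynomial Hamiltonian of the prescribed weight satisfying (S) and (N).

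In Section 4, the negative statements are proved. We show that (S) forces an invariant Lagrangian submanifold whose Kovalevskaya exponents are incompatible with single-valuedness.

Section 5 concerns the second theme of \cite{Chi1}, the zero level surface $V$ of an integrable quasihomogeneous system. There, $V$ is described near a lowest balance, whose existence is assumed, and $V$ is decomposed into stable manifolds in several $4$-dimensional examples. We prove the decomposition in all dimensions under either of two general hypotheses (Theorem 5.1). We also give a necessary and sufficient condition for a system with the Painlev\'e property to have a lowest balance (Corollary 5.5).

\section{Classification of regular weights}

\subsection{Arbitrary $n$}

The next theorem extends Lemma 2.3 of \cite{Chi1}. It is a numerical analogue of splitting off the quadratic part of a singularity \cite{Sai1}.

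\head{Theorem 2.1.}
Let $1\le k_1\le\dots\le k_r<h/2$ be integers such that
\begin{itemize}
\item[(R1)] $k_1\le2$,
\item[(R2)] $\sum_i(h-2k_i)=2n$,
\item[(R3)] $\#\{i: d\mid k_i\}\le\#\{i: d\mid h-k_i\}$ for every $d\geq2$.
\end{itemize}
Then the $2n$ numbers
\begin{equation}\label{strings}
k_i,\ k_i+1,\ \dots,\ s-k_i\qquad(i=1,\dots,r)
\end{equation}
form a regular weight, and
\begin{equation}\label{chi}
\chi(T)=\prod_{i=1}^r\frac{T^{h-k_i}-1}{T^{k_i}-1}.
\end{equation}
Every regular weight is obtained in this way exactly once.

\head{Proof.}
Take a tuple satisfying (W2), and let $m_j$ be the number of $a_i,b_i$ equal to $j$. Then $m_j=m_{s-j}$, so $\delta_j=m_j-m_{j-1}$ satisfies $\delta_{h-j}=-\delta_j$. The exponent of $T^j-1$ in $\chi$ is $m_{h-j}-m_j=-\delta_j$. Hence
\[
\chi(T)=\prod_{1\le j<h/2}\left(\frac{T^{h-j}-1}{T^j-1}\right)^{\delta_j}.
\]
For $j<h/2$, the order of $\chi$ at a primitive $(h-j)$-th root of unity is $\delta_j$. So (W3) implies $\delta_j\geq0$. Let $k_1,\dots,k_r$ be the list in which each $j<h/2$ occurs $\delta_j$ times. Then (\ref{chi}) holds, and
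\begin{equation}\label{mult}
m_j=\#\{i:k_i\le j\}-\#\{i:h-k_i\le j\}.
\end{equation}
This says that the tuple is (\ref{strings}). By counting zeros at primitive $d$-th roots of unity, we see that (\ref{chi}) is a polynomial exactly when (R3) holds. Also, (W1) is equivalent to (R1).

Conversely, the multiset (\ref{strings}) is invariant under $j\mapsto s-j$ and has an even number of elements. So it splits into pairs as in (W2). It determines the $\delta_j$, and hence the $k_i$. $\Box$

\medskip
We denote this weight by $[k_1,\dots,k_r;h]$ and indicate repeated entries by exponents. By (\ref{chi}), $\chi(1)\geq2$. The four hierarchies $(\mathrm{P_I})_n$, $(\mathrm{P_{II\text{-}1}})_n$, $(\mathrm{P_{II\text{-}2}})_n$, $(\mathrm{P_{IV}})_n$ of \cite[Table 2]{Chi1} have, for $n\geq2$, the weights
\[
[2;2n+4],\qquad[1;2n+2],\qquad[1,2;n+3],\qquad[1,1;n+2].
\]

\subsection{$n=3$ and $n=4$}

The nine weights with $n=3$ found in \cite[Prop.~2.4]{Chi1} are shown in the upper part of Table 1.

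\head{Proposition 2.2.}
The regular weights with $n=4$ are the thirteen weights in the lower part of Table 1.

\head{Proof.}
The numbers $e_i=h-2k_i$ form a partition of $8$ into parts of equal parity. There are eleven such partitions. By (R1), $h=e_1+2$ or $e_1+4$, which gives $22$ candidates. Condition (R3) fails
\begin{itemize}
\item with $d=2$ for $[2,4^3;9]$, $[1,2^5;5]$, $[2^8;5]$,
\item with $d=3$ for $[1,3;8]$, $[2,3^2;8]$, $[1,3^3;7]$, $[2^2,3^2;7]$, $[2,3^5;7]$,
\item with $d=5$ for $[2,5;11]$.
\end{itemize}
The other thirteen candidates satisfy it. $\Box$

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|}
\hline
weight & $[k;h]$ & realization\\ \hline\hline
$(2,3,4,5,6,7;10)$ & $[2;10]$ & $(2)$\\
$(2,3,3,4,4,5;8)$ & $[2,3;8]$ & $(3)$\\
$(1,2,3,4,5,6;8)$ & $[1;8]$ & $(1,1)$\\
$(1,2,3,3,4,5;7)$ & $[1,3;7]$ & \textbf{none}\\
$(2,2,2,3,3,3;6)$ & $[2^3;6]$ & product of three $(2)$\\
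$(1,2,2,3,3,4;6)$ & $[1,2;6]$ & $(1,2)$\\
$(1,1,2,2,3,3;5)$ & $[1^2;5]$ & $(1^3)$\\
$(1,1,1,2,2,2;4)$ & $[1^3;4]$ & $(1^4)$\\
$(1,1,1,1,1,1;3)$ & $[1^6;3]$ & $(1^7)$\\ \hline\hline
$(2,3,4,5,6,7,8,9;12)$ & $[2;12]$ & $(2)$\\
$(2,3,4,4,5,5,6,7;10)$ & $[2,4;10]$ & Theorem 3.1 (ii), $N=4$\\
$(1,2,3,4,5,6,7,8;10)$ & $[1;10]$ & $(1,1)$\\
$(2,3,3,4,4,5,5,6;9)$ & $[2,3;9]$ & $(3)$\\
$(1,2,3,4,4,5,6,7;9)$ & $[1,4;9]$ & \textbf{none}\\
$(2,2,3,3,4,4,5,5;8)$ & $[2^2;8]$ & product of two $(2)$\\
$(1,2,2,3,3,4,4,5;7)$ & $[1,2;7]$ & $(1,4)$\\
$(2,2,2,2,3,3,3,3;6)$ & $[2^4;6]$ & product of four $(2)$\\
$(1,2,2,2,3,3,3,4;6)$ & $[1,2^2;6]$ & $(2,2)$\\
$(1,1,2,2,3,3,4,4;6)$ & $[1^2;6]$ & $(1^3)$\\
$(1,1,2,2,2,2,3,3;5)$ & $[1^2,2^2;5]$ & $(1,2,2)$\\
$(1,1,1,1,2,2,2,2;4)$ & $[1^4;4]$ & $(1^5)$\\
$(1,1,1,1,1,1,1,1;3)$ & $[1^8;3]$ & $(1^9)$\\ \hline
\end{tabular}
\end{center}
\caption{Regular weights for $n=3,4$. A tuple in the last column is the choice of $(N_1,\dots,N_l)$ in Theorem 3.1 (i). The entries ``none'' are proved in Theorem 4.1.}
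\end{table}

\section{Painlev\'e equations associated with regular weights}

\head{Theorem 3.1.} Let $s=h-1\geq2$.
\begin{itemize}
\item[(i)] Let $1\le N_1,\dots,N_l\le s-1$. Suppose that $N=\sum N_i$ is prime to $s$ and that $\sum N_i(s-N_i)>s-1$. Join the $l$ lists
\[
1,2,\dots,\min(N_i,s-N_i)\qquad(i=1,\dots,l)
\]
and delete one entry $1$. The resulting $[k;h]$ is a realizable regular weight, with $2n=\sum N_i(s-N_i)-(s-1)$.
\item[(ii)] If $s$ is odd, $2\le N<s/2$ and $\gcd(N,s)=1$, then $[2,4,\dots,2\lfloor N/2\rfloor;h]$ is a realizable regular weight.
\end{itemize}

By (\ref{chi}), the weights in (i) are those described by Gaussian binomials in Theorem 1.1 (iv). We prepare two lemmas.

\subsection{Hamiltonian form of Euler--Lagrange equations}

Let $u_1,\dots,u_r$ be unknown functions of degrees $1\le k_i\le s-1$. Here we allow $k_i\geq h/2$. Put $\deg u_i^{(j)}=k_i+j$, $\deg z=s-1$ and $\deg\varepsilon=s$. Let $\partial$ be the total derivative on $\C[u_i^{(j)},z,\varepsilon]$, with $\partial z=\varepsilon$ and $\partial\varepsilon=0$. Thus $z$ is the independent variable when $\varepsilon=1$, and it is a constant when $\varepsilon=0$. Consider a Lagrangian
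\[
\mathcal L=F+zG+\varepsilon\ell,
\]
where $F,G,\ell\in\C[u_i^{(j)}]$ are homogeneous of degrees $h,2,1$. The variational derivative $\mathcal E_i=\delta\mathcal L/\delta u_i$ has degree $h-k_i$. Its linear part at $z=\varepsilon=0$ has the form
\[
(Cu)_i=\sum_jc_{ij}\,u_j^{(h-k_i-k_j)},\qquad c_{ij}=0\ \text{ if }k_i+k_j>h.
\]
The following is a graded version of the usual Hamiltonian formalism for stationary equations \cite{Dic}.

\head{Lemma 3.2.}
Suppose $\det(c_{ij})\ne0$. Then the equations $\mathcal E_i=0$ with $\varepsilon=1$ are polynomially equivalent to a system (\ref{ham}). Its weight satisfies (W2) and has the multiplicities (\ref{mult}), and $H^N$ is a linear form of degree $1$. The critical scheme of $H^P(\cdot,\cdot,z)$ is isomorphic to the scheme of constant solutions of $\mathcal E_i=0$ with $\varepsilon=0$.

\head{Proof.}
\textbf{Step 1.} The rows of $(c_{ij})$ are independent. Hence the linear parts at $z=\varepsilon=0$ of the elements $\partial^j\mathcal E_i$ are independent. Complete them to a basis of linear forms by some of the variables $u_i^{(j)}$, denoted by $x_1,x_2,\dots$. The number of $x$'s of degree $j$ is (\ref{mult}), which vanishes for $j\geq s$.

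By induction on the degree, $x,z,\varepsilon$ and the $\partial^j\mathcal E_i$ freely generate $\C[u_i^{(j)},z,\varepsilon]$. The quotient by the $\partial^j\mathcal E_i$ is therefore $\C[x,z,\varepsilon]$. On it, $\partial=X+\varepsilon\,\partial/\partial z$, where $X$ is a polynomial vector field in $x$ of degree $1$. For $\varepsilon=0$, the $Xx_i$ generate the same ideal as the $u_i^{(j)}$ with $j\geq1$. So the zeros of $X$ are the constant solutions, as schemes.

\head{Step 2.}
Write $\delta\mathcal L=\sum\mathcal E_i\delta u_i+\partial\theta$, where $\delta z=\delta\varepsilon=0$. The form $\delta\theta$ induces on the quotient a closed $2$-form $\omega$ of degree $s$ with $\partial\omega=0$. Its coefficients have degree at most $s-2$, so they do not contain $z$ or $\varepsilon$. Thus $X$ preserves $\omega$.

Let $\omega_0$ be the value of $\omega$ at $x=0$. The tangent space there is the space $\ker C$ of solutions of $C\xi=0$. They are polynomials, since $\det C$ is a nonzero multiple of a power of $\partial$. The operator $C$ is formally symmetric, and $\omega_0$ is the boundary term in Green's formula for $C$.

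Suppose $\omega_0(\xi,\cdot)=0$ on $\ker C$. Take a smooth function $\phi$ on $\R$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Then $C(\phi\xi)$ has compact support, and it is orthogonal to $\ker C$ by Green's formula. Hence $C(\phi\xi)=Cg$ for some $g$ with compact support. (The Smith normal form over $\C[\partial]$ reduces this assertion to the scalar operators $\partial^j$, for which it is elementary.) Now $\phi\xi-g\in\ker C$ vanishes near $-\infty$ and equals $\xi$ near $+\infty$. Therefore $\xi=0$, and $\omega_0$ is nondegenerate.

\head{Step 3.}
We apply Moser's method to $\omega_t=(1-t)\omega_0+t\omega$. Its Pfaffian has degree $0$, so it is a nonzero constant. Let $E$ be the Euler vector field of the grading, and define $Z_t$ by $\iota_{Z_t}\omega_t=-\iota_E(\omega-\omega_0)/s$. This field is polynomial, has degree $0$, and vanishes to second order at the origin. It is therefore triangular, and its flow is a graded polynomial automorphism identifying $\omega$ with $\omega_0$.

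Choose homogeneous linear Darboux coordinates $(q,p)$ for $\omega_0$. They satisfy (W2). The closed form $\iota_X\omega$ has a primitive of degree $h$ in $(q,p,z,\varepsilon)$. Since $\deg\varepsilon=h-1$, it can be taken in the form $H^P(q,p,z)+\varepsilon H^N(q,p)$. $\Box$

\subsection{Meromorphic continuation}

The next lemma is a form of the Malgrange--Miwa theorem, and the proof follows the idea of \cite[Thm.~4.2]{BS}. We include it so that no normalization or genericity condition has to be checked.

\head{Lemma 3.3.}
Let $N,s\geq2$ be coprime and $\partial=d/dz$. Let $L=(\partial-v_N)\cdots(\partial-v_1)$ with $\sum v_j=0$, and let $B$ be a monic differential operator of order $s$. Suppose that the $v_j$ and the coefficients of $B$ are holomorphic near $z_0$, and that $[L,B]=NL$. Then every $v_j$ extends meromorphically to $\C$.

\head{Proof.}
We may take $z_0=0$.

\head{Step 1.}
For a solution of $L\psi=\zeta^N\psi$, put $\Psi_1=\psi$ and $\zeta\Psi_{j+1}=(\partial-v_j)\Psi_j$. The relation $[L,B]=NL$ shows that $\zeta\partial_\zeta-B$ preserves the solutions of $L\psi=\zeta^N\psi$. Rewriting $\zeta\partial_\zeta\psi=B\psi$ in terms of $\Psi$, we obtain a compatible pair
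\begin{equation}\label{lax}
\partial_z\Psi=U\Psi,\qquad\zeta\partial_\zeta\Psi=A\Psi,\qquad U=\zeta J+Q.
\end{equation}
Here $J$ is the cyclic permutation matrix, $Q=\mathrm{diag}(v_j)$, and $A=\zeta^sJ^s+O(\zeta^{s-1})$ is a Laurent polynomial in $\zeta$. Pass to an eigenbasis of $J$. Then $J$ and $J^s$ are diagonal with distinct entries, and $Q$ has zero diagonal because $\sum v_j=0$.

\head{Step 2.}
We use the classical theorem on irregular singular points whose leading matrix has distinct eigenvalues \cite{Sib,JMU}. It gives a cover of a neighborhood of $\zeta=\infty$ by finitely many sectors of opening slightly larger than $\pi/s$. In the $k$-th sector, the second equation of (\ref{lax}) has a fundamental solution $m_ke^{\Lambda}$, holomorphic in small $z$. The matrix $\Lambda=\zeta^sJ^s/s+\cdots$ is diagonal, and it is a polynomial in $\zeta$ plus a multiple of $\log\zeta$. Moreover $m_k\sim I+m^{(1)}\zeta^{-1}+\cdots$ uniformly in $z$.

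By compatibility, $(\partial_z-U)(m_ke^\Lambda)=m_ke^\Lambda D_k(z)$ for some matrix $D_k$. Then $e^\Lambda D_ke^{-\Lambda}$ has polynomial growth in a sector of opening larger than $\pi/s$, so $D_k$ is diagonal. It follows that $\Pi_k=\zeta m_kJm_k^{-1}$ satisfies
\begin{equation}\label{Pi}
\partial_z\Pi_k=[U,\Pi_k],\qquad\Pi_k=U+O(\zeta^{-1}).
\end{equation}
For the second relation, compare the coefficients of $\zeta$ in the first. They show that $[m^{(1)},J]-Q$ commutes with $J$. This matrix has zero diagonal, so it vanishes.

On the overlap of two sectors, $m_k^{-1}m_j=e^\Lambda Se^{-\Lambda}$ with $S$ independent of $\zeta$, and this matrix tends to $I$. Hence $\Pi_j-\Pi_k=O(e^{-c|\zeta|^s})$ on closed subsectors, for some $c>0$. Glue the matrices $\Pi_k(0,\zeta)$ by an angular partition of unity and cut off on a large disc. We obtain a smooth matrix function $\Pi(\zeta)=O(|\zeta|)$ on $\C$ with $\Pi(0)=0$. Both $\bar\partial_\zeta\Pi$ and, on the support of the $k$-th cutoff function, $\Pi-\Pi_k(0,\cdot)$ are $O(e^{-c|\zeta|^s})$.

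\head{Step 3.}
Let $\Phi$ solve $\partial_z\Phi=U\Phi$ with $\Phi(0,\zeta)=I$. It is entire in $\zeta$. Put $\mu=\Phi e^{-z\Pi}$ and $\mu_k=\Phi e^{-z\Pi_k(0,\zeta)}$. By (\ref{Pi}), $\partial_z\mu_k=(U-\Pi_k)\mu_k$, so $\mu_k=I+O(\zeta^{-1})$. Since $s\geq2$, the difference $\mu-\mu_k$ is exponentially small. Thus $\mu\to I$ as $\zeta\to\infty$, for small $z$.

We have $\bar\partial_\zeta\mu=\mu\Omega$, where $\Omega=e^{z\Pi}\,\bar\partial_\zeta e^{-z\Pi}$. The function $\Omega$ is entire in $z$. For $z$ in any compact subset of $\C$, it is $O(e^{c'|\zeta|-c|\zeta|^s})$. By Liouville's theorem, for small $z$,
\[
\mu=I+\mathcal K_z\mu,\qquad(\mathcal K_zg)(\zeta)=\frac1\pi\int_{\C}\frac{g(\xi)\,\Omega(z,\xi)}{\zeta-\xi}\,d^2\xi.
\]
The operators $\mathcal K_z$ are compact on the space of bounded continuous matrix functions. They depend holomorphically on $z\in\C$, and $\mathcal K_0=0$. By the analytic Fredholm theorem, $(1-\mathcal K_z)^{-1}I$ is meromorphic on $\C$. Hence so are $\Phi(z,0)=\mu(z,0)$ and $Q=\partial_z\Phi(z,0)\,\Phi(z,0)^{-1}$. $\Box$

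\subsection{Proof of Theorem 3.1}

We use the standard calculus of pseudodifferential operators \cite{Dic}. We write $P_+$ for the differential part of $P$, $P_-=P-P_+$, and $\res P$ for the coefficient of $\partial^{-1}$. Put
\[
L=L_1\cdots L_l,\qquad L_i=\partial^{N_i}+\sum_{k=1}^{N_i}u_{ik}\partial^{N_i-k},\qquad\sum_iu_{i1}=0,
\]
with $\deg u_{ik}=k$. The unknowns are the $u_{ik}$ other than $u_{l1}$. The hypotheses imply $N\geq2$. Define $G$ by $L=\partial^N+G\partial^{N-2}+\cdots$. With arbitrary parameters $\alpha_i\in\C$, put
\begin{equation}\label{lag}
\mathcal L=\frac Ns\res L^{s/N}+zG+\varepsilon\sum_i\alpha_iu_{i1}.
\end{equation}
For $l=1$ this is the action of \cite{GGPZ}.

\head{Step 1. The equations.}
Put
\[
Y=L^{s/N-1}+z\partial^{1-N},\qquad Y_i=L_{i+1}\cdots L_l\,Y\,L_1\cdots L_{i-1}.
\]
Modulo total derivatives, the variation of the first two terms of (\ref{lag}) is $\res(\delta L\,Y)\equiv\sum_i\res(\delta L_i\,Y_i)$. So the Euler--Lagrange equations say that
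\[
(Y_i)_-=(\gamma-\varepsilon\alpha_i)\,\partial^{-N_i}+\text{lower order terms}\qquad(i=1,\dots,l),
\]
where the function $\gamma$ is the multiplier of the constraint. For $0\le i\le l$ put $B_i=(L_{i+1}\cdots L_lYL_1\cdots L_i)_+-\gamma$. The equations give
\begin{equation}\label{div}
B_i=(Y_i)_+L_i-\varepsilon\alpha_i,\qquad B_{i-1}=L_i(Y_i)_+-\varepsilon\alpha_i.
\end{equation}
Hence $B_{i-1}L_i=L_iB_i$, and so $B_0L=LB_l$. From the definition of $Y$,
\[
B:=B_l=(L^{s/N})_++z\partial-\gamma,\qquad B_0=B+N\varepsilon.
\]
Therefore
\begin{equation}\label{sim}
[L,B]=N\varepsilon L.
\end{equation}

\head{Step 2. The linear part.}
Suppose $\det(c_{ij})=0$, and take $\phi\neq0$ with $\phi'=\phi$. Then the equations with $z=\varepsilon=0$ have, modulo $t^2$, a solution $L_i=\partial^{N_i}+t\phi f_i(\partial)$. Here the $f_i$ are polynomials with $\deg f_i<N_i$, not all zero. We have $L=\partial^N+t\phi f(\partial)$ and $B=\partial^s+t\phi g(\partial)$, where
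\[
f(y)=\sum_i(y+1)^{N_1+\dots+N_{i-1}}f_i(y)\,y^{N_{i+1}+\dots+N_l},\qquad\deg f\le N-2.
\]
Equation (\ref{sim}) becomes
\[
\bigl((y+1)^s-y^s\bigr)f(y)=\bigl((y+1)^N-y^N\bigr)g(y).
\]
The two factors in parentheses are coprime because $\gcd(N,s)=1$. The second has degree $N-1$, so $f=0$. Reducing $f$ modulo $y^{N_l}$ gives $f_l=0$. Repeating this gives $f_i=0$ for all $i$, a contradiction.

Thus Lemma 3.2 applies. In (\ref{mult}), two degrees $k$ and $h-k$ cancel, and a degree $h/2$ contributes nothing. So the weight is the one stated in the theorem.

\head{Step 3. Conditions (S) and (N).}
For a constant solution with $\varepsilon=0$, replace $\partial$ by a commuting variable $y$. All $B_i$ equal $B$, and each $L_i$ divides $B$ by (\ref{div}). Moreover
\[
\log\bigl(B/L^{s/N}\bigr)=zy^{1-s}+O(y^{-s}).
\]
Let $\rho$ run over the distinct roots of $B$. Let $m_\rho\geq1$ and $e_\rho\geq0$ be its multiplicities in $B$ and $L$, and put $n_\rho=Nm_\rho-se_\rho$. Expanding the logarithm gives
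\begin{equation}\label{vdm}
\sum_\rho n_\rho\rho^j=0\quad(0\le j\le s-2),\qquad\sum_\rho n_\rho\rho^{s-1}=-N(s-1)z.
\end{equation}
The constraint gives $\sum e_\rho\rho=0$.

Let $z=0$. There are at most $s$ roots, so all $n_\rho$ vanish by the Vandermonde determinant. Hence $s$ divides each $m_\rho$. Thus $B$ has a single root, which is $0$ by the constraint. So all $u_{ik}$ vanish, and (S) holds.

Let $z\neq0$. Then (\ref{vdm}) forces $B$ to have $s$ distinct roots, and $n_\rho=N-se_\rho\neq0$. Since the roots are simple and $L_i$ divides $B$, a first order deformation of the solution is determined by the displacements $\dot\rho$. They satisfy
\[
\sum_\rho n_\rho\dot\rho\,\rho^j=0\quad(0\le j\le s-2),\qquad\sum_\rho e_\rho\dot\rho=0.
\]
The first $s-1$ equations have a one-dimensional solution space. By (\ref{vdm}), it consists of the vectors with $\dot\rho$ independent of $\rho$. The last equation then gives $\dot\rho=0$. So (N) holds.

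The weight is regular. Indeed, by (S), $\chi$ is the Poincar\'e polynomial of the Milnor algebra of $H^A$, and the list $k$ begins with $1$ or $2$.

\head{Step 4. Condition (P).}
Take a solution with $\varepsilon=1$, holomorphic near $z_0$. Near $z_0$, each $L_i$ is a product of monic first order operators with holomorphic coefficients. By (\ref{sim}) and Lemma 3.3, these coefficients are meromorphic on $\C$. The same then holds for the $u_{ik}$ and for $q,p$. This proves (i).

\head{Step 5. Proof of (ii).}
Take $l=1$ and use the unknowns $\tilde u_k$ defined by
\[
L=\partial^N+\frac12\sum_{k=2}^N\bigl(\tilde u_k\partial^{N-k}+\partial^{N-k}\tilde u_k\bigr).
\]
This is an invertible triangular change of the unknowns. The involution $L\mapsto(-1)^NL^*$ sends $\tilde u_k$ to $(-1)^k\tilde u_k$ and $L^{1/N}$ to $-(L^{1/N})^*$. It preserves (\ref{lag}), because $s$ is odd and $\res P^*=-\res P$.

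Restrict $\mathcal L$ to $\tilde u_3=\tilde u_5=\dots=0$. By the symmetry, the equations for the odd $\tilde u_k$ hold identically there. So solutions of the restricted equations, including solutions modulo $t^2$, solve the full equations. The conclusions of Steps 2 to 4 therefore hold for the restricted Lagrangian. $\Box$

\head{Example 3.4.}
For $s=5$ and $L=\partial^2+u$, the equation is $u''+3u^2+8z=0$. For $s=3$ and $L=(\partial+v)(\partial-v)$, it is $v''=2v^3-4zv+2(1+\alpha_1-\alpha_2)$. These are $\mathrm{P_I}$ and $\mathrm{P_{II}}$ up to scaling.

\head{Corollary 3.5.}
A regular weight $[k_1,\dots,k_r;h]$ is realizable if $k_r\le2$, or if $h\le6$, or if $h=8$. All weights in Table 1 other than $[1,3;7]$ and $[1,4;9]$ are realizable.

\head{Proof.}
A direct product of systems with the same $h$ inherits (S), (P) and (N), and the lists $k$ are joined.

Consider $[1^\alpha,2^\beta;h]$. If $h$ is even, it is a product of copies of $[1;h]$ and $[2;h]$. These are given by $(N_i)=(1,1)$ and $(2)$. If $h$ is odd, then $\alpha+\beta$ is even by (R2), and $\beta\le\alpha$ by (R3). So the weight is a product of copies of $[1,1;h]$ and $[1,2;h]$. These are given by $(1,1,s-1)$ and $(1,s-2)$.

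If $h\le6$, then $k_r\le2$. If $h=8$, then $k_r\le3$, and by (R3) there are at least as many $2$'s as $3$'s. The only further factor needed is $[2,3;8]$, given by $(3)$. The last assertion is read off from Table 1. $\Box$

\section{Kovalevskaya exponents and nonrealizable weights}

Let $x=(q,p)$ have the degrees $w_1,\dots,w_{2n}$, and write $\lambda\cdot x=(\lambda^{w_i}x_i)$. Let $X$ be the Hamiltonian vector field of $H^A$, and let $E=\sum w_ix_i\,\partial/\partial x_i$. A \emph{balance} is a zero $c$ of $X+E$. It gives the solution $z^{-1}\cdot c$ of the autonomous system. Its \emph{Kovalevskaya exponents} are the eigenvalues of the Jacobi matrix of $X+E$ at $c$. They are invariant under $\kappa\mapsto s-\kappa$; see \cite[Lemma 3.6]{Chi1}.

\head{Theorem 4.1.}
Consider the regular weights
\[
[1,k;2k+1]\quad(k\geq3)\qquad\text{and}\qquad[1,k;3k+1]\quad(k\geq4\text{ even}).
\]
If $H$ has one of these weights and satisfies (S), then in every neighborhood of every $z_0\in\C$ there is a loop along which some solution of (\ref{ham}) is not single-valued.

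\medskip
Let $\Gamma_j$ be the space of linear forms of degree $j$, and let $D:\Gamma_{j-1}\to\Gamma_j$ be the linear part of the derivation $X$. The Poisson bracket pairs $\Gamma_j$ perfectly with $\Gamma_{s-j}$, and $\{D\xi,\eta\}=-\{\xi,D\eta\}$.

\head{Lemma 4.2.}
Under (S), the map $D:\Gamma_{j-1}\to\Gamma_j$ is surjective for $2j\geq h$ and injective for $2j\le h$.

\head{Proof.}
Suppose that $2j\geq h$ and the map is not surjective. Then there is a point $x\neq0$ at which $D\Gamma_{j-1}$ vanishes and whose nonzero coordinates all have degree $j$. A component of $X$ can be nonzero at $x$ only if its degree is a multiple of $j$. That degree is at most $s<2j$, so it equals $j$. The value of such a component at $x$ is the value of its linear part, which is zero. This contradicts (S). The second assertion is dual to the first. $\Box$

\head{Proof of Theorem 4.1.}
In both cases $s$ is even, $s\in\{2k,3k\}$ and $n=s-k$. We have $\dim\Gamma_j=2$ for $k\le j\le n$, and $\dim\Gamma_j=1$ for the other $j$ between $1$ and $s-1$. By Lemma 4.2, $D:\Gamma_{j-1}\to\Gamma_j$ is injective for $j\le n$ and surjective for $j>k$.

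\head{Step 1. Coordinates.}
Let $u$ span $\Gamma_1$. Then $u,Du,\dots,D^{n-1}u$ are nonzero. The bracket $\{D^iu,D^ju\}$ can be nonzero only if $i+j=s-2$. In that case it equals $\pm\{D^{s/2-1}u,D^{s/2-1}u\}=0$. So these $n$ forms span a Lagrangian subspace, and $D^nu=0$.

Choose $v\in\Gamma_k$ independent of $D^{k-1}u$. By surjectivity, the forms $D^ju$ and $D^jv$ with $0\le j<n$ span all linear forms. Hence
\[
u_j=X^ju,\qquad v_j=X^jv\qquad(0\le j<n)
\]
are homogeneous polynomial coordinates on $\C^{2n}$.

\head{Step 2. An invariant submanifold.}
Put $\Sigma=\{u_0=\dots=u_{n-1}=0\}$. Its coordinates $v_j$ have the degrees $k+j$. The restriction of the symplectic form $\omega$ to $\Sigma$ has degree $s\le3k$. A term with a nonconstant coefficient would have degree at least $3k+1$. The constant terms vanish by Step 1. So $\Sigma$ is Lagrangian.

Along $\Sigma$, the field $X$ is the sum of a tangent field and $g\,\partial/\partial u_{n-1}$, where $g=(Xu_{n-1})|_\Sigma$ has degree $n+1$. The restriction of $\iota_{\partial/\partial u_{n-1}}\omega$ to $\Sigma$ has degree $s-n=k$, so it equals $\beta\,dv_0$ with $\beta\in\C$. We have $\beta\neq0$, because $\Sigma$ is Lagrangian and $\partial/\partial u_{n-1}$ is not tangent to it. Therefore
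\[
d(H^A|_\Sigma)=(\iota_X\omega)|_\Sigma=\beta g\,dv_0.
\]
This form is closed, so $g$ is a polynomial in $v_0$ alone. Since $k$ does not divide $n+1$, we conclude that $g=0$. Thus $\Sigma$ is invariant.

\head{Step 3. The exponents on $\Sigma$.}
On $\Sigma$ the system is a single equation
\begin{equation}\label{scalar}
v^{(n)}=R(v,v',\dots),
\end{equation}
where $R$ has degree $s$. There is no coordinate of degree $s$, so $R$ has no linear terms. Hence it contains $v^{(j)}$ only for $j\le n-k\le n-3$. By (S), the coefficient of $v^{s/k}$ in $R$ is nonzero, and every other monomial has fewer factors. It follows that (\ref{scalar}) has a solution $v=cz^{-k}$ with $c\neq0$.

The variational equation along this solution is an Euler equation. Substituting $z^{\kappa-k}$ gives the indicial polynomial
\[
(\kappa-k)(\kappa-k-1)\cdots(\kappa-s+1)+(\text{terms of degree at most }n-3).
\]
One root is $\kappa=-1$, corresponding to $v'$. Suppose that all solutions of the variational equation are single-valued. Then the roots are distinct integers $\kappa_1<\dots<\kappa_n$. They have the same sum and the same sum of squares as $k,\dots,s-1$. Thus
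\[
\sum_{i<j}(\kappa_j-\kappa_i)^2=\sum_{i<j}(j-i)^2.
\]
Since $\kappa_j-\kappa_i\geq j-i$, the roots are consecutive, so they are $k,\dots,s-1$. This contradicts the presence of $-1$. So the variational equation has nontrivial monodromy around $z=0$.

\head{Step 4. The full system.}
By Step 3, the return map of $X$ along the unit circle has a derivative different from the identity at the above solution. So some nearby solution of $X$ can be continued along the circle and does not return to its initial value.

In (\ref{ham}), put $z=z_0+\lambda t$ and $x=\lambda^{-1}\cdot y$. Every monomial of $H-H^A$ has degree less than $h$ in $(q,p)$. Hence $dy/dt=X(y)+O(\lambda)$. For all small $\lambda\neq0$, the solution with the same initial value of $y$ can be continued along $|t|=1$ and does not return. $\Box$

\head{Remark.}
Step 4 is Painlev\'e's $\alpha$-method. Step 3 is an instance of the known fact that a scalar polynomial equation with the Painlev\'e property has Bureau number $1$ or $2$; see \cite[Sec.~2]{Sob} and the references there. The new point is that every Hamiltonian of these weights satisfying (S) contains such a scalar equation.

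\head{Example 4.3.}
For $(1,2,3,3,4,5;7)$, equation (\ref{scalar}) is $v'''=v^2$ after scaling $v$. The solution $v=-60z^{-3}$ has the indicial polynomial
\[
(\kappa-3)(\kappa-4)(\kappa-5)+120=(\kappa+1)(\kappa^2-13\kappa+60).
\]
So every Hamiltonian of this weight satisfying (S) has a balance with the exponents
\[
-1,\qquad7,\qquad\frac{13\pm\sqrt{-71}}2,\qquad\frac{-1\pm\sqrt{-71}}2.
\]

\head{Proof of Theorem 1.1.}
The weight $(1,\dots,n,n,\dots,2n-1;2n+1)$ is $[1,n;2n+1]$, so the negative statements follow from Theorem 4.1. The weights with $n\le2$, listed in \cite[Props.~2.1, 2.2]{Chi1}, have $h\le6$ or $h=8$. The remaining statements are Proposition 2.2, Theorem 3.1 and Corollary 3.5. $\Box$

\medskip
For $n\geq5$ our results do not decide every weight. For example, $[1,3;9]$ and $[2,5;12]$ remain open.

\section{Stable manifolds and the level surface}

We now work in the setting of \cite[Thm.~4.9]{Chi1}. Let the weights satisfy (W2). Let $H_1=H^A,H_2,\dots,H_n$ be Poisson commuting quasihomogeneous polynomials of degrees $h_j\geq h$, and assume (S). Let $X=X_1,\dots,X_n$ be their Hamiltonian vector fields, so that $[E,X_j]=(h_j-s)X_j$. In this section, a solution means a solution of $dx/dz=X(x)$. Put
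\[
V=\{H_1=\dots=H_n=0\}.
\]
Following \cite{Chi1}, a balance $c$ is called \emph{lowest} if $dH_1(c),\dots,dH_n(c)$ are independent.

Put $\mathcal Y=X+E$. If $x(z)$ is a solution, then $e^t\cdot x(e^t)$ is an integral curve of $\mathcal Y$. By (S), the zero set of $\mathcal Y$ is bounded, so there are finitely many balances. Let $\nu(c)$ be the number of Kovalevskaya exponents at $c$ with negative real part. The symmetry $\kappa\mapsto s-\kappa$ gives $\nu(c)\le n$.

The local stable manifold $W_{\rm loc}(c)$ of $\mathcal Y$ is a connected complex manifold of dimension $\nu(c)$. An integral curve enters it exactly when it tends to $c$ exponentially as $t\to+\infty$. Let $W(c)$ be the union of the complex orbits of $\mathcal Y$ that meet $W_{\rm loc}(c)$. It is a countable union of manifolds of dimension $\nu(c)$. Its Zariski closure $\overline{W(c)}$ equals that of $W_{\rm loc}(c)$, so it is irreducible. Since $\mathcal YH_j=h_jH_j$, we have $W(c)\subset V$. The exponents at $0$ are the $w_i$, so $W(0)=\{0\}$.

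For $c\neq0$, a solution in $W(c)$ behaves like $z^{-1}\cdot c$ as $z\to\infty$. On the weighted blow-up of \cite[Sec.~4]{Chi1}, it therefore tends to the fixed point $\mathrm P(c)$.

We consider two alternative assumptions.

\head{(I)} $\dim V=n$, and the system is algebraically completely integrable \cite{AMV}. We use only that some fiber $\{H_j=\beta_j,\ j=1,\dots,n\}$ is the complement of a divisor in an abelian variety, or in a finite disjoint union of them, to which $X$ extends holomorphically.

\head{(II)} All solutions are meromorphic on $\C$, and $dH_1,\dots,dH_n$ are independent on a dense subset of $V$.

\head{Theorem 5.1.} Assume (I) or (II).
\begin{itemize}
\item[(i)] $V$ is the set of initial values of rational solutions. The set $V\setminus\{0\}$ is the disjoint union of the $W(c)$ over the nonzero balances $c$.
\item[(ii)] The map $c\mapsto\overline{W(c)}$ is a bijection from the balances with $\nu(c)=n$ to the irreducible components of $V$. In particular, such a balance exists.
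\item[(iii)] A balance with $\nu(c)=n$ is lowest if and only if $dH_1,\dots,dH_n$ are independent at some point of $\overline{W(c)}$.
\end{itemize}

Lowest balances were obtained by Ercolani and Siggia \cite{ES} for hyperelliptically separable systems. A method of deriving lower balances from a principal one is given in \cite{Chi2}. For the Mumford system, the rationality of solutions on the zero level is studied in \cite{IVY}. Statement (ii) is modeled on the description of the nilpotent cone of a Hitchin system by downward flows \cite{Hau}.

\head{Lemma 5.2.}
If $x(z)$ is a rational solution, then $z\cdot x(z)=c+O(z^{-1})$ as $z\to\infty$ for some balance $c$. Its values lie in $W(c)$ and in no other $W(c')$.

\head{Proof.}
The rational function $y=z\cdot x(z)$ satisfies $z\,dy/dz=\mathcal Y(y)$. Suppose $\sigma=\max_i(\deg y_i)/w_i>0$. Then $y_i=(\gamma_i+o(1))z^{\sigma w_i}$ as $z\to+\infty$, with $\gamma\neq0$. The terms of order $z^{\sigma(w_i+1)}$ in the equation give $X(\gamma)=0$, contrary to (S). So $y$ has a finite limit, which is a zero of $\mathcal Y$. The limit is unchanged by a translation of $z$, and the last assertion follows. $\Box$

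\medskip
Call a component $Z$ of $V$ \emph{rational} if all solutions starting in $Z$ are rational functions. The Taylor coefficients of the solution $x(z;y)$ with $x(0;y)=y$ are polynomials in $y$. By Kronecker's criterion, a power series is rational exactly when its Hankel matrix has finite rank. A bound on this rank is a Zariski closed condition on $y$, and an irreducible complex variety is not a countable union of proper closed subsets. Hence $Z$ is rational as soon as the solutions starting in a nonempty Zariski open subset of $Z$ are rational. In that case $x(z;y)$ is a rational function on $\C\times Z$.

\head{Lemma 5.3.}
(i) Under (I), every component of $V$ is rational.\\
(ii) Suppose that all solutions are meromorphic on $\C$, and that the $dH_j$ are independent at some point of a component $Z$. Then $Z$ is rational.

\head{Proof.}
(i) Let $y\in V$. Since $\dim V=n$, the map $(H_1,\dots,H_n)$ is finite at $y$ on a suitable $n$-dimensional affine subspace, and so it is open at $y$. Hence there are $y_m\to y$ and nonzero $\lambda_m\to0$ such that $H_j(y_m)=\lambda_m^{h_j}\beta_j$. The points $\eta_m=\lambda_m^{-1}\cdot y_m$ lie on the fiber in (I), and
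\[
x(z;y_m)=\lambda_m\cdot x(\lambda_mz;\eta_m).
\]
After passing to a subsequence, $\eta_m$ converges to a point $\eta_\infty$ of the abelian variety. Let $\varphi_\tau$ be the flow of $X$ on it.

We use a division argument going back to Bautin. For $g$ holomorphic near $\eta_\infty$, write $g(\varphi_\tau\eta)=\sum_jg_j(\eta)\tau^j$. The ideal generated by the germs $g_j$ at $\eta_\infty$ is generated by finitely many of them, say $g_0,\dots,g_d$. By Krull's intersection theorem,
\[
g(\varphi_\tau\eta)=\sum_{j\le d}g_j(\eta)\bigl(\tau^j+\tau^{d+1}r_j(\eta,\tau)\bigr)
\]
with holomorphic germs $r_j$. Put $M_m=\max_{j\le d}|g_j(\eta_m)\lambda_m^j|$. Along a subsequence,
\[
g(\varphi_{\lambda_mz}\eta_m)=M_m\bigl(P(z)+o(1)\bigr)
\]
locally uniformly in $z$, where $P$ is a nonzero polynomial.

Near $\eta_\infty$, write the coordinate $x_i$ as $g/\tilde g$, where $\tilde g$ is a power of a local equation of the divisor. Applying the above to $g$ and $\tilde g$ gives
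\[
x_i(z;y_m)=C_m\,\frac{P(z)+o(1)}{\tilde P(z)+o(1)}
\]
with constants $C_m$. For small $z$, the left side converges to $x_i(z;y)$. So $C_m$ converges, and $x_i(z;y)$ is rational.

(ii) We have $\dim Z=n$, and the $X_j$ form a tangent frame on a Zariski open subset of $Z$. The field $E$ is tangent to $Z$, so $E=\sum g_jX_j$ with rational functions $g_j$. From $[E,X_i]=(h_i-s)X_i$, the functions $t_j=-g_j/(h_j-s)$ satisfy $X_it_j=\delta_{ij}$. Thus $(t_1,\dots,t_n)$ is a rational map which is generically a local isomorphism and which takes $X$ to $\partial/\partial t_1$. So the generic solution in $Z$ is algebraic. Being meromorphic on $\C$, it is rational. $\Box$

\head{Proposition 5.4.}
Let $Z$ be a rational component of $V$. There is exactly one balance $c$ with $\overline{W(c)}=Z$, and it satisfies $\nu(c)=n$. If the $dH_j$ are independent at some point of $Z$, then $c$ is lowest.

\head{Proof.}
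On a Zariski open subset of $Z$, the limit of $z\cdot x(z;y)$ as $z\to\infty$ is a regular function of $y$. By Lemma 5.2 it takes finitely many values, so it is a constant $c$. Thus $W(c)$ contains a nonempty Zariski open subset of $Z$, and no other $W(c')$ meets this subset. Since $\overline{W(c)}$ is irreducible and contained in $V$, it equals $Z$. Also $n\le\dim Z\le\nu(c)\le n$.

Suppose that the $dH_j$ are independent somewhere on $Z$. Then the $X_j$ form a tangent frame on a dense subset of $W_{\rm loc}(c)$, so they are tangent to it everywhere. Since the solutions in $Z$ are rational, the flow of $\mathcal Y$ on $W_{\rm loc}(c)$ is $2\pi i$-periodic near $c$. Averaging over this circle action gives coordinates $\xi_1,\dots,\xi_n$ centered at $c$ in which
\[
\mathcal Y=-\sum_id_i\,\xi_i\frac{\partial}{\partial\xi_i}
\]
with positive integers $d_i$.

The relation $[\mathcal Y,X_j]=(h_j-s)X_j$ shows that $X_j$ is polynomial in $\xi$ and lowers the degree defined by $\deg\xi_i=d_i$. So the commuting fields $X_j$ are locally nilpotent. They generate an algebraic action of the additive group $\C^n$ on the affine $\xi$-space, and this action has an open orbit. Orbits of a unipotent group on an affine variety are closed (the Kostant--Rosenlicht theorem). Hence the action is transitive, and $X_1(c),\dots,X_n(c)$ are independent. $\Box$

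\head{Proof of Theorem 5.1.}
By Lemma 5.3, all components of $V$ are rational. Statement (i) follows from Lemma 5.2 and the inclusions $W(c)\subset V$. Under either assumption $\dim V=n$, so $\overline{W(c)}$ is a component of $V$ whenever $\nu(c)=n$. Proposition 5.4 now gives (ii) and (iii). $\Box$

\head{Corollary 5.5.}
Suppose that all solutions are meromorphic on $\C$. A lowest balance exists if and only if $dH_1,\dots,dH_n$ are independent at some point of $V$.

\head{Proof.}
Every balance lies in $V$, so the condition is necessary. It is sufficient by Lemma 5.3 (ii) and Proposition 5.4. $\Box$

\head{Example 5.6.}
Take the direct product of $n$ copies of the autonomous part of $\mathrm{P_{II}}$, or of $\mathrm{P_{IV}}$. The zero level of one factor has two, or three, components. So $V$ has $2^n$, or $3^n$, components. The corresponding lowest balances are the $n$-tuples of nonzero balances of the factors. For $n=2$ the numbers are $4$ and $9$, which corrects the counts $5$ and $10$ in \cite[Example 4.14]{Chi1}.

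\end{document}
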